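\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
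\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Sch}{S}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\gr}{gr}

\title[Derived Borel--Weil--Bott for All Weights and Ranks]{The Derived Borel--Weil--Bott Theorem\\ for All Weights and All Ranks}
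\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sE$ be a perfect complex of Tor-amplitude in $[0,1]$ and rank $r$ on a prestack. Jiang's derived Borel--Weil--Bott theorem computes the pushforward of the line bundle $\sL(\lambda)$, $\lambda\in\ZZ^d$, from the derived flag scheme of $\sE$ when all $\lambda_i\ge0$ and $d\le r$. This paper removes both restrictions.
\begin{enumerate}
\item In characteristic zero, we determine the pushforward for all $d$, all $r\in\ZZ$ and all $\lambda\in\ZZ^d$. It is filtered by at most $d+1$ irreducible rational Schur functors of $\sE$, each twisted by a power of $\det\sE$ and shifted. For the universal complex, each step of the filtration is the unique non-split extension.
\item In arbitrary characteristic, we show that the Borel--Weil equivalence for a partition $\lambda$ holds whenever $r\ge d-\lambda_d$. For every connective complex of finite type, the Borel--Weil map has $(\lambda_d+1)$-connective cofiber. Both bounds are optimal.
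\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Borel--Weil--Bott theorem gives the cohomology of all line bundles on a flag variety in characteristic zero. Jiang \cite{J22b} extended it to derived flag schemes of two-term complexes, provided that the weight has non-negative entries and that the flags are no longer than the rank of the complex. He asked for analogues for negative ranks and negative line bundles \cite[\S1.5]{J22b}. The first goal of this paper is to answer that question in characteristic zero; see \S\ref{sec:introA}.

The second goal concerns the characteristic-free part of Jiang's theorem. We find the exact range of ranks in which it holds, and we prove a version of it for complexes of arbitrary Tor-amplitude; see \S\ref{sec:introB}.

\subsection{Borel--Weil--Bott Theorem for All Weights and All Ranks}\label{sec:introA}
Let $\sE$ be a connective complex on a prestack $X$ and let $d\ge1$. The derived flag scheme $\pr\colon\Flag(\sE;\underline d)\to X$ classifies chains of quotients $\sE\to\sQ_d\to\dots\to\sQ_1\to\sQ_0=0$, with $\sQ_i$ a vector bundle of rank $i$. Let $\sL_i$ be the kernel of $\sQ_i\to\sQ_{i-1}$. For $\lambda\in\ZZ^d$ put
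\[
\sL(\lambda)=\sL_1^{\otimes\lambda_1}\otimes\dots\otimes\sL_d^{\otimes\lambda_d},\qquad \sP^\lambda(\sE)=\pr_*\sL(\lambda).
\]
A \emph{two-term complex} will mean a perfect complex of Tor-amplitude in $[0,1]$; no global presentation by vector bundles is assumed. If $\sE$ is two-term of rank $r\ge d$ and $\lambda$ is a partition, then $\sP^\lambda(\sE)$ is the derived Schur functor $\dS^\lambda(\sE)$. Over $\QQ$, Bott's algorithm then handles all $\lambda\in\ZZ_{\ge0}^d$ \cite[Theorems 5.26 and 5.35]{J22b}.

For a vector bundle and $d=r$, one removes negative entries by twisting with $\det\sQ_r=\pr^*\det\sE$. This equality fails for complexes, and negative weights behave differently. For example, when $d=r=2$ we will find that
\[
\sP^{(0,-1)}(\sE)\simeq\sE\otimes(\det\sE)^{-1},\qquad \sP^{(-1,-2)}(\sE)\simeq\sE^\vee\otimes(\det\sE)^{-1}.
\]

The general answer involves \emph{derived rational Schur functors} $\dS^{[\alpha;\beta]}(\sE)$, indexed by pairs of partitions (Definition \ref{def:rational}). For a presentation $\sE=[\sW\to\sV]$ by bundles of large ranks $m$ and $n$, this is the complex of vector bundles attached to the irreducible $\mathfrak{gl}(n|m)$-module of highest weight $(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1)$. We have $\dS^{[\alpha;0]}(\sE)\simeq\dS^\alpha(\sE)$ and $\dS^{[0;\beta]}(\sE)\simeq\dS^\beta(\sE)^\vee$. If $\alpha$ and $\beta$ have at most $r$ nonzero parts in total, then $\dS^{[\alpha;\beta]}(\sE)$ is a direct summand of $\dS^\alpha(\sE)\otimes\dS^\beta(\sE)^\vee$, which for vector bundles is the traceless part (Proposition \ref{prop:summand}).

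Let $\rho=(d-1,\dots,1,0)$ and $w\cdot\lambda=w(\lambda+\rho)-\rho$ for $w\in\mathfrak S_d$. For a dominant (that is, non-increasing) $\lambda\in\ZZ^d$, put
\begin{equation}\label{eq:q}
q_-=\#\{i\mid\lambda_i+d-i<0\},\qquad q_+=\#\{i\mid\lambda_i+d-i<d-r\}.
\end{equation}
For $0\le q\le d$ and $p=d-q$, put
\begin{equation}\label{eq:ab}
\alpha(q)=(\lambda_1+q,\dots,\lambda_p+q),\qquad \beta(q)=(p-r-\lambda_d,\dots,p-r-\lambda_{p+1}).
\end{equation}
Both sequences are partitions if and only if
\begin{equation}\label{eq:adm}
\lambda_p\ge-q\quad\text{and}\quad\lambda_{p+1}\le p-r,\qquad\text{equivalently,}\qquad q_-\le q\le q_+.
\end{equation}

\begin{theoremA}[Theorem \ref{thm:main}]
Let $X$ be a prestack over $\QQ$, let $\sE$ be a two-term complex of any rank $r\in\ZZ$ on $X$, and let $d\ge1$ and $\lambda\in\ZZ^d$.
\begin{enumerate}
\item If $\lambda+\rho$ has two equal entries, then $\sP^\lambda(\sE)\simeq0$. Otherwise $w\cdot\lambda$ is dominant for a unique $w$, and $\sP^\lambda(\sE)\simeq\sP^{w\cdot\lambda}(\sE)[-\ell(w)]$.
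\item If $\lambda$ is dominant, then $\sP^\lambda(\sE)$ has a canonical increasing filtration with subquotients
\[
\dS^{[\alpha(q);\beta(q)]}(\sE)\otimes(\det\sE)^{-q}\,[q(d-r)],\qquad q_-\le q\le q_+ .
\]
\item If $\sE$ is the universal two-term complex of rank $r$, then each subquotient after the first has, up to a scalar, exactly one nonzero extension class with the preceding step. The filtration is given by these classes.
\end{enumerate}
\end{theoremA}

Pushforward commutes with base change, so (3) determines the complex $\sP^\lambda(\sE)$ itself and not only its subquotients. The theorem has the following special cases.
\begin{itemize}[leftmargin=*]
\item If $d\le r$, then $q_+\le q_-$. The pushforward is thus zero or a single twisted and shifted rational Schur functor. Jiang's theorem is the case $q_-=q_+=0$.
\item If $d=1$, it is Jiang's generalized Serre theorem \cite{J22a}, which we use in the proof.
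\item If $\lambda=0$ and $d>r$, it gives Lascoux's resolution \cite{La} of a degeneracy locus in a form that needs no presentation of $\sE$ (Example \ref{ex:Lascoux}).
\end{itemize}

\subsection{Borel--Weil Theorem in Arbitrary Characteristic}\label{sec:introB}
Theorem A fails in positive characteristic and for larger Tor-amplitude, even for dominant weights (Examples \ref{ex:char} and \ref{ex:amp}). The next result holds in every characteristic, and its first part allows any Tor-amplitude.

\begin{theoremB}[Theorem \ref{thm:BW} and Proposition \ref{prop:sharp}]
Let $X$ be any prestack, $\sE$ a connective complex locally of finite type on $X$, and $\lambda=(\lambda_1,\dots,\lambda_d)$ a partition. Let $c\colon\dS^\lambda(\sE)\to\sP^\lambda(\sE)$ be the canonical map.
\begin{enumerate}
\item The cofiber of $c$ is $(\lambda_d+1)$-connective. In particular $\mathrm R^i\pr_*\sL(\lambda)=0$ for $i>0$.
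\item If $\sE$ is two-term of rank $r\ge d-\lambda_d$, then $c$ is an equivalence.
\item For every $r<d-\lambda_d$, there is a two-term complex of rank $r$ with $\pi_{\lambda_d+1}(\cofib c)\ne0$.
\end{enumerate}
\end{theoremB}

\subsection{The Method}
We work on the moduli stack $\fM$ of two-term complexes of rank $r$. Its Ext groups can be computed equivariantly on spaces of large matrices (\S\ref{sec:stack}). It follows that Schur-type constructions twisted by different powers of $\det\sE$ are semiorthogonal on $\fM$, and this produces the filtration (\S\ref{sec:det}). On a space of matrices, the subquotients are linear complexes coming from local cohomology supported in maximal minors. These local cohomology groups are simple $\cD$-modules, and Howe duality turns them into simple $\mathfrak{gl}(n|m)$-modules (\S\ref{sec:local}). The proof of Theorem B is separate. It descends from large rank by adding a line bundle of $\GG_m$-weight one to $\sE$.

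\subsection{Related Works and Further Directions}
The closest earlier results are those of \cite{J22a,J22b} recalled above. Jiang and Zong \cite{JZ} prove Clifford relations between the flag functors of two-term complexes of any rank. The two thresholds in \eqref{eq:q} are counterparts of the two walls in their relations.

Over a point, $\Grass(V\oplus W[1];d)$ is a $\ZZ$-graded version of a super Grassmannian. The cohomology of homogeneous bundles on these spaces is studied in \cite{Se,GS}, and Sam and Snowden \cite{SS} relate it to determinantal varieties. Sam \cite{Sam24} proves a Borel--Weil theorem for super Grassmannians in terms of rational Schur functors, for untwisted bundles and under a bound that corresponds to $d\le r$ in our setting. Formula \eqref{eq:Sam} below is its counterpart for complexes. That the linear strands of Lascoux's resolution are irreducible $\mathfrak{gl}(n|m)$-modules is due to Pragacz--Weyman and Akin--Weyman \cite{PW,AW}; see also \cite{Sam14}. This is the case $\lambda=0$ of \S\ref{sec:local}.

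Several tools are borrowed. The simplicity of the local cohomology modules is known from \cite{RWW,Ra}, and we include a short proof. The passage from simple $\cD$-modules to simple multiplicity spaces is Howe's argument \cite{Ho}; see also \cite[\S4.2]{GW}. Letting $m,n\to\infty$ with $n-m$ fixed follows Entova-Aizenbud, Hinich and Serganova \cite{EHS}. Approximating a stack up to large codimension is an idea of Totaro and Edidin--Graham \cite{EG}. Characteristic-free vanishing theorems over generic matrices, similar to Lemma \ref{lem:conn}, appear in \cite{BLV} and \cite[Lemma 5.19]{J22b}.

We do not treat general weights in positive characteristic, where the problem is open already for vector bundles. We also do not compute pushforwards of arbitrary rational Schur functors of the tautological subcomplex on a derived Grassmannian; Corollary \ref{cor:complete} covers those that come from line bundles on the complete flag scheme.

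\subsection{Notations and Conventions}
We follow \cite{J22b}. Functors are derived, complexes are graded homologically, and Grassmannians parametrize quotients. We write $\Ext^i(\sF,\sG)=\pi_0\mathrm{Map}(\sF,\sG[i])$ and $\Hom=\Ext^0$. A filtration is a finite sequence of maps, and its subquotients are their cofibers. The determinant \cite{STV} is a line bundle placed in degree zero.

The number of nonzero parts of a partition $\alpha$ is $\ell(\alpha)$, its transpose is $\alpha^t$, and $\dS^{0}(\sE)=\sO$. We write $\Sch^\alpha$ for classical Schur functors, so $\Sch^{(k)}=\Sym^k$. For a bundle $\sQ$ of rank $d$ and a dominant $\nu\in\ZZ^d$, we put $\Sch^\nu\sQ=\Sch^{\nu+(k^d)}\sQ\otimes(\det\sQ)^{-k}$ for $k\gg0$. Inequalities involving $\nu_0$ or $\nu_{d+1}$ are vacuous.

\section{Derived Rational Schur Functors}

This section attaches complexes to representations of $\mathfrak{gl}(n|m)$ and compares spaces of matrices with the stack of all two-term complexes. We work over $\QQ$ and fix $r\in\ZZ$.

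\subsection{Rational Schur Complexes}
For $m\ge\max\{0,-r\}$ let $n=m+r$. Let $W$ and $V$ be vector spaces with bases $w_1,\dots,w_m$ and $v_1,\dots,v_n$. Put
\[
G=\GL(W)\times\GL(V),\quad A=\Sym(W\otimes V^\vee),\quad H_m=\Spec A=\Hom(W,V),\quad\fH_m=[H_m/G].
\]
The tautological map $\sigma\colon W\otimes A\to V\otimes A$ is a two-term complex $\sE$ of rank $r$ on $\fH_m$.

The center of $\GL(W)$ grades every $G$-module $M=\bigoplus_jM_j$. We call $j$ the \emph{$W$-degree}. On $A$ it is the polynomial degree. A \emph{linear complex} is an equivariant complex of $A$-modules whose $j$th term is $M_j\otimes A$, for some finite-dimensional $G$-module $M$. Tensor products and duals of linear complexes are linear.

\begin{construction}
Let $E$ be the super vector space with even part $V$ and odd part $W$. The Lie superalgebra $\fg=\mathfrak{gl}(E)$ is graded by $W$-degree, with $\fg_{-1}=\Hom(W,V)$, $\fg_0=\mathrm{Lie}(G)$ and $\fg_1=\Hom(V,W)$. By a \emph{$\fg$-module} we mean a finite-dimensional module on which $\fg_0$ integrates to $G$, with parity given by the $W$-degree. Elements of $\fg_{-1}$ act on such a module $M$ with square zero. Hence the action of $\sigma\in\fg_{-1}\otimes A$ makes $M\otimes A$ a linear complex, denoted by $M(\sigma)$.
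\end{construction}

This construction respects tensor products and duals, and $E(\sigma)=\sE$. The supertrace defines a one-dimensional module $\Ber=\det V\otimes(\det W)^{-1}$ of $W$-degree $-m$, and
\begin{equation}\label{eq:Ber}
\Ber(\sigma)=(\det\sE)[-m].
\end{equation}

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item If $K,K'$ are linear complexes, then $\Ext^i_{\fH_m}(K,K')=0$ for $i<0$.
\item If $M$ is a simple $\fg$-module, then $\End_{\fH_m}(M(\sigma))=\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=M\otimes A$ and $K'=M'\otimes A$. As $G$ is linearly reductive, the Ext groups are the cohomology of a complex whose $i$th term is $\bigoplus_j\Hom_G(M_j,M'_{j-i}\otimes A_i)$. This term vanishes for $i<0$, which proves (1).

It also shows that an endomorphism of $M(\sigma)$ is a $G$-endomorphism of $M$ commuting with $\fg_{-1}$. Let $j$ be the largest $W$-degree in $M$, and let $M'\subseteq M_j$ be an irreducible $G$-submodule. Then $\fg_1M'=0$, so $M=U(\fg_{-1})M'$ by simplicity and the PBW theorem. Therefore $M'=M_j$. An endomorphism is determined by its restriction to $M_j$, which is a scalar.
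\end{proof}

For $0\le p\le n$, let $\fb_p\subseteq\fg$ be the Borel subalgebra of upper triangular matrices for the ordered basis $v_1,\dots,v_p,w_1,\dots,w_m,v_{p+1},\dots,v_n$. Let $\alpha,\beta$ be partitions with $\ell(\alpha)+\ell(\beta)\le n$, and let
\[
u\in\Sch^\alpha V\otimes\Sch^\beta(V^\vee)\subseteq E^{\otimes|\alpha|}\otimes(E^\vee)^{\otimes|\beta|}
\]
be the tensor product of the two highest weight vectors. Its weight is zero for $\GL(W)$, and for $\GL(V)$ it is
\[
[\alpha;\beta]:=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1).
\]
The vector $u$ involves only the $v_i$ with $i\le\ell(\alpha)$ and the $v_i^\vee$ with $i>n-\ell(\beta)$. So it is a $\fb_p$-highest weight vector whenever $\ell(\alpha)\le p\le n-\ell(\beta)$.

\begin{definition}[Rational Schur Complexes]
Let $L^{\alpha;\beta}$ be the unique simple quotient of $U(\fg)u$. For every $p$ as above, it is the simple module of $\fb_p$-highest weight $[\alpha;\beta]$. We call $L^{\alpha;\beta}(\sigma)$ a \emph{rational Schur complex}.
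\end{definition}

\begin{example}\label{ex:L}
The image of a Young idempotent of shape $\alpha$ on $E^{\otimes|\alpha|}$ is simple, by Schur--Sergeev duality \cite[Chapter 3]{CW}. Hence $L^{\alpha;0}(\sigma)\simeq\dS^\alpha(\sE)$. The longest element of the Weyl group of $G$ conjugates $\fb_p$ to the opposite of $\fb_{n-p}$ and sends $[\alpha;\beta]$ to $-[\beta;\alpha]$. Hence $(L^{\alpha;\beta})^\vee\simeq L^{\beta;\alpha}$. The module $L^{(1);(1)}$ is $\mathfrak{sl}(E)$ if $r\ne0$, and is $\mathfrak{sl}(E)/\QQ\cdot\mathrm{id}$ if $r=0$.
\end{example}

\subsection{The Stack of Two-Term Complexes}\label{sec:stack}
Let $\fM$ be the derived stack over $\QQ$ of two-term complexes of rank $r$, with universal object $\sE$. It is a higher Artin stack \cite[\S3]{TV}. We write $\sF|_m$ for the pullback of a complex $\sF$ along $\fH_m\to\fM$.

Let $T\to\fM$ be a map from an affine derived scheme, and choose a presentation $\sE_T=[\sW'\to\sV']$ by vector bundles. The stack of pairs consisting of a rank $n$ bundle and a map from it to $\sE_T$ is
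\begin{equation}\label{eq:Hbar}
\overline\fH_T=\big[\underline{\Hom}_T(V,\sV')\,\big/\,\underline{\Hom}_T(V,\sW')\rtimes\GL(V)\big].
\end{equation}
The fiber of such a map is a vector bundle exactly when the map is surjective on $\pi_0$. Thus $T\times_\fM\fH_m$ is the open substack of $\overline\fH_T$ on which $\sW'\oplus(V\otimes\sO)\to\sV'$ is surjective. In particular, the maps $H_m\to\fM$ are smooth. The image of $H_m$ is the open substack on which the fibers of $\sE$ have $\dim\pi_1\le m$. These images cover $\fM$, so $\fM$ is smooth over $\QQ$.

A perfect complex on $\fM$ is \emph{bounded} if its Tor-amplitude lies in a single interval $[-a,a]$ on all of $\fM$.

\begin{proposition}[Stability]\label{prop:stable}
Let $\sF$ be a perfect complex on $\fM$ with Tor-amplitude in $[-a,a]$. Then $\HH^i(\fM;\sF)\to\HH^i(\fH_m;\sF|_m)$ is an isomorphism for $i<m-a$. Consequently, for bounded $\sF,\sG$ and fixed $i$, we have $\Ext^i_\fM(\sF,\sG)\simeq\Ext^i_{\fH_m}(\sF|_m,\sG|_m)$ for $m\gg0$.
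\end{proposition}

\begin{proof}
We show that the fiber of $\RG(\fM;\sF)\to\RG(\fH_m;\sF|_m)$ lies in cohomological degrees $\ge m+1-a$. This condition is preserved by limits. By smooth descent, it suffices to prove it for the maps $\RG(T;\sF)\to\RG(T\times_\fM\fH_m;\sF)$, where $T$ is affine and smooth over $\fM$. Such a $T$ is a smooth classical scheme. We factor the map through $\RG(\overline\fH_T;\sF)$.

By \eqref{eq:Hbar}, $\RG(\overline\fH_T;\sF)$ is the totalization of the $\GL(V)$-invariants in the \v Cech complex with terms
\[
\RG\big(T;\sF\otimes\Sym(V\otimes\sV'^\vee)\otimes\Sym(V\otimes\sW'^\vee)^{\otimes k}\big),\qquad k\ge0.
\]
The center of $\GL(V)$ acts with positive weights on all non-constant polynomials. Hence the invariants form the constant diagram $\RG(T;\sF)$, and $\RG(T;\sF)\simeq\RG(\overline\fH_T;\sF)$.

Let $Z$ be the complement of $T\times_\fM\fH_m$ in the smooth stack $\overline\fH_T$. If $T=H_{m'}$ and $n'=m'+r$, then on the atlas of \eqref{eq:Hbar} it is the locus of non-surjective $n'\times(m'+n)$ matrices. This locus is empty or has codimension $m'+n-n'+1=m+1$. Codimension can be checked smooth-locally on $\fM$, so $Z$ has codimension $\ge m+1$ for every $T$. The local cohomology sheaves $\mathcal H^j_Z(\sO)$ therefore vanish for $j\le m$. So $\RG_Z(\overline\fH_T;\sF)$ lies in cohomological degrees $\ge m+1-a$, and this complex is the fiber in question.
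\end{proof}

\begin{corollary}[Rigidity]\label{cor:rigid}
Let $\sF,\sG$ be perfect complexes on $\fM$ with Tor-amplitude in $[-a,a]$. If $\sF|_m\simeq\sG|_m$ for one $m>2a$, then $\sF\simeq\sG$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:stable}, the equivalence comes from a map $\sF\to\sG$. Its cofiber $\sC$ has Tor-amplitude in $[-a,a+1]$ and vanishes on the image of $H_m$. For $m'>m$, the pullback of $\sC$ to $H_{m'}$ is thus supported on the matrices whose kernel has dimension $>m$. They form a subvariety of codimension $(m+1)(n+1)>2a+1$. If the support were nonempty, we could localize at one of its generic points. This would give a non-exact free complex of length $\le2a+1$, with homology of finite length, over a regular local ring of dimension $>2a+1$. The acyclicity lemma of Peskine and Szpiro excludes this. Hence $\sC\simeq0$.
\end{proof}

\subsection{Derived Rational Schur Functors over Prestacks}

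\begin{definition}\label{def:rational}
The \emph{derived rational Schur functor} $\dS^{[\alpha;\beta]}$ in rank $r$ is a bounded complex on $\fM$ with $\dS^{[\alpha;\beta]}|_m\simeq L^{\alpha;\beta}(\sigma)$ for all $m\gg0$. For a two-term complex $\sE$ of rank $r$ on a prestack $X$ over $\QQ$, we let $\dS^{[\alpha;\beta]}(\sE)$ be its pullback along the classifying map $X\to\fM$.
\end{definition}

Such a complex is unique by Corollary \ref{cor:rigid}. Its existence for all pairs of the form \eqref{eq:ab}, which are the only ones we need, is part of Theorem \ref{thm:main}. Lemma \ref{lem:linear} and Proposition \ref{prop:stable} give
\begin{equation}\label{eq:End}
\End_\fM(\dS^{[\alpha;\beta]})=\QQ,
\end{equation}
and Example \ref{ex:L} gives
\begin{equation}\label{eq:dual}
\dS^{[\alpha;0]}(\sE)\simeq\dS^\alpha(\sE),\qquad\dS^{[\beta;\alpha]}(\sE)\simeq\dS^{[\alpha;\beta]}(\sE)^\vee.
\end{equation}
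To compute $\dS^{[\alpha;\beta]}(\sE)$ from a presentation $\sE=[\sW\to\sV]$, add the identity map of a large trivial bundle and form the complex of vector bundles associated with $L^{\alpha;\beta}$.

\section{Pushforwards from Derived Flag Schemes}

This section lists the results of \cite{J22a,J22b} that we use, and then constructs the filtration of Theorem A.

\subsection{Recollections}
The following facts hold over $\ZZ$. Let $\sE$ be connective and locally of finite type on $X$. We write $\pi\colon\Grass(\sE;p)\to X$ for a derived Grassmannian and $\sR\to\pi^*\sE\to\sQ$ for its tautological fiber sequence. If $\sE$ is two-term of rank $r$, then $\sR$ is two-term of rank $r-p$.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:flag} The maps $\pr$ and $\pi$ are proper relative derived schemes, so their pushforwards satisfy base change and the projection formula. For $1\le p\le d$, we have
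\[
\Flag(\sE;\underline d)\simeq\Flag(\sQ;\underline p)\times_{\Grass(\sE;p)}\Flag(\sR;\underline{d-p}),
\]
compatibly with the line bundles $\sL_i$ \cite[\S4.3, in particular Corollary 4.35]{J22b}.
\item\label{F:grass} If $\lambda\in\ZZ^d$ is dominant, then $\sP^\lambda(\sE)\simeq\pi_*\Sch^\lambda\sQ$ for $\pi\colon\Grass(\sE;d)\to X$. This is \cite[Theorem 5.10]{J22b} for the bundle $\sQ$, twisted by a power of $\det\sQ$. For a partition $\lambda$, the map $\pi^*\sE\to\sQ$ induces the canonical map $c\colon\dS^\lambda(\sE)\to\sP^\lambda(\sE)$.
\item\label{F:zero} If $\sN\to\sE'\to\sE$ is a fiber sequence of connective complexes, then $\Grass(\sE;d)$ is the derived zero locus of the cosection $\sN\otimes\sQ^\vee\to\sO$ on $\Grass(\sE';d)$ \cite[Proposition 4.19]{J22b}.
\item\label{F:BW} If $\sE$ is two-term of rank $r\ge d$ and $\lambda$ is a partition, then $c$ is an equivalence \cite[Theorem 5.15]{J22b}.
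\item\label{F:Serre} Let $\sE$ be two-term of any rank $r$ and let $\pi\colon\PP(\sE)=\Grass(\sE;1)\to X$. For each $k\in\ZZ$ there is a fiber sequence
\[
\Sym^k\sE\to\pi_*\sO(k)\to(\Sym^{-k-r}\sE\otimes\det\sE)^\vee[1-r],
\]
where negative symmetric powers are zero \cite[Theorem 5.6]{J22a}.
\end{enumerate}

Consider the tautological complex on $H_m$, over $\QQ$ or over $\ZZ$, with $n\ge d$. Let $\GG=\Grass(V;d)$, with tautological bundles $\sR_\GG$ and $\sQ$. By \ref{F:zero}, $\Grass(\sE;d)$ is the zero locus of $W\to V\to\sQ$ in $H_m\times\GG$. This is the total space of the subbundle $\underline{\Hom}(W,\sR_\GG)$. For dominant $\lambda$ we obtain two $G$-equivariant descriptions, the first with the Koszul differential:
\begin{align}
\sP^\lambda(\sE)&\simeq\RG\big(\GG;\textstyle\bigwedge^\bullet(W\otimes\sQ^\vee)\otimes A\otimes\Sch^\lambda\sQ\big),\label{eq:Koszul}\\
\sP^\lambda(\sE)&\simeq\RG\big(\GG;\Sym(W\otimes\sR_\GG^\vee)\otimes\Sch^\lambda\sQ\big).\label{eq:Springer}
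\end{align}

\subsection{The Determinant Filtration}\label{sec:det}
For a two-term complex $\sE$ on $X$, let $\cT(\sE)\subseteq\Perf(X)$ be the smallest full stable subcategory containing all finite tensor products of the $\Sym^a\sE$, $a\ge0$, and their duals. Let $\cT_d(\sE)$ be the smallest full stable subcategory containing $\cT(\sE)\otimes(\det\sE)^{-q}$ for $0\le q\le d$.

\begin{lemma}\label{lem:generate}
For every $\lambda\in\ZZ^d$, the complex $\sP^\lambda(\sE)$ lies in $\cT_d(\sE)$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $\pi\colon\PP(\sE)\to X$. By \ref{F:flag},
\[
\sP^\lambda(\sE)\simeq\pi_*\big(\sO(\lambda_1)\otimes\sP^{(\lambda_2,\dots,\lambda_d)}(\sR)\big).
\]
Let $\mathcal U$ be the stable subcategory generated by the $\pi^*\sF\otimes\sO(k)$, for $\sF\in\cT(\sE)$ and $k\in\ZZ$. It is closed under tensor products and duals. The complex $\pi^*\Sym^a\sE$ is filtered by the $\Sym^{a-i}\sR\otimes\sO(i)$ \cite[Theorem 3.19]{J22b}. Induction on $a$ gives $\Sym^a\sR\in\mathcal U$, so $\cT(\sR)\subseteq\mathcal U$.

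We have $\det\sR\simeq\pi^*\det\sE\otimes\sO(-1)$. By the induction hypothesis, the complex being pushed forward lies in the stable subcategory generated by $\mathcal U\otimes\pi^*(\det\sE)^{-q}$ for $0\le q\le d-1$. Finally, $\pi_*\mathcal U\subseteq\cT_1(\sE)$ by \ref{F:Serre}, and the projection formula completes the proof.
\end{proof}

\begin{proposition}[Determinant Filtration]\label{prop:filtration}
Let $\sE$ be the universal complex on $\fM$. For $\sF,\sG\in\cT(\sE)$ and $q<q'$, we have
\[
\Ext^*_\fM\big(\sF\otimes(\det\sE)^{-q},\ \sG\otimes(\det\sE)^{-q'}\big)=0.
\]
Consequently, $\sP^\lambda(\sE)$ has a unique filtration $0=\sF_{-1}\to\sF_0\to\dots\to\sF_d=\sP^\lambda(\sE)$ such that $\gr_q:=\cofib(\sF_{q-1}\to\sF_q)$ lies in $\cT(\sE)\otimes(\det\sE)^{-q}$.
\end{proposition}

\begin{proof}
We may assume that $\sF$ and $\sG$ are tensor products of symmetric powers and their duals. They are then bounded, and their pullbacks to every $\fH_m$ are linear. By \eqref{eq:Ber}, the two complexes in the statement pull back to $K[-qm]$ and $K'[-q'm]$ with $K,K'$ linear. By Lemma \ref{lem:linear}, their $\Ext^i$ on $\fH_m$ vanishes for $i<(q'-q)m$. Now let $m\to\infty$ and apply Proposition \ref{prop:stable}.

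The subcategories $\cT(\sE)\otimes(\det\sE)^{-q}$ therefore form a semiorthogonal decomposition of $\cT_d(\sE)$. The second assertion follows from Lemma \ref{lem:generate}.
\end{proof}

\section{The Universal Local Situation}\label{sec:local}

This section computes $\sP^\lambda(\sE)$ on $\fH_m$. Throughout, we work over $\QQ$, we assume $n>d$, and $\lambda\in\ZZ^d$ is dominant. We always write $p=d-q$.

\subsection{Local Cohomology Supported in Maximal Minors}
Bott's theorem on $\GG=\Grass(V;d)$ \cite[Corollary 4.1.9]{Wey} says the following. For dominant $\nu\in\ZZ^d$, the bundle $\Sch^\nu\sQ$ has no cohomology unless there is a $q\in\{0,\dots,d\}$ with
\begin{equation}\label{eq:Bott}
\nu_p\ge-q\quad\text{and}\quad\nu_{p+1}\le p-n.
\end{equation}
Such a $q$ is unique. The cohomology is then $\Sch^{\widehat\nu}V$, placed in degree $q(n-d)$, where
\begin{equation}\label{eq:hat}
\widehat\nu=\big(\nu_1,\dots,\nu_p,\underbrace{-q,\dots,-q}_{n-d},\nu_{p+1}+n-d,\dots,\nu_d+n-d\big).
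\end{equation}

Let $U=\QQ^d$ and $Y=\Hom(V,U)$, and let $Y^\circ\subseteq Y$ be the open set of surjections. Then $Y^\circ\to\GG$ is the frame bundle of $\sQ$. So $\sO_{Y^\circ}$ has cohomology only in the degrees $q(n-d)$, $0\le q\le d$, and
\begin{equation}\label{eq:Dq}
D_q:=\HH^{q(n-d)}(Y^\circ;\sO)=\bigoplus_{\nu\text{ satisfying \eqref{eq:Bott}}}(\Sch^\nu U)^\vee\otimes\Sch^{\widehat\nu}V .
\end{equation}
Each $D_q$ is a module over the Weyl algebra $\cD_Y$ of differential operators on $Y$.

\begin{lemma}[{\cite{RWW,Ra}}]\label{lem:simpleD}
The $\cD_Y$-module $D_q$ is simple, and remains so over $\CC$.
\end{lemma}

\begin{proof}
Extend scalars to $\CC$. The $D_q$ are the direct images of $\sO_{Y^\circ}$, so they are holonomic and equivariant for $\GL(U)\times\GL(V)$. This group has $d+1$ orbits on $Y$. Its stabilizers are unit groups of finite-dimensional algebras, hence connected. There are thus exactly $d+1$ simple equivariant coherent $\cD_Y$-modules \cite[Theorem 11.6.1]{HTT}. By \eqref{eq:Dq}, the representation $\bigoplus_qD_q$ is multiplicity-free, so no simple $\cD_Y$-module occurs in it twice. Its length is therefore at most $d+1$. Since it has $d+1$ nonzero summands, each of them is simple.
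\end{proof}

\subsection{The Linear Strands}
Let $\Lambda=\bigwedge^\bullet(W\otimes U^\vee)$. The supersymmetric algebra $\Sym(E\otimes U^\vee)=\sO(Y)\otimes\Lambda$ has generators $z_{e,a}$, where $e$ runs through the basis of $E$ and $1\le a\le d$. Its algebra of differential operators is $\cD=\cD_Y\otimes\End(\Lambda)$. The action of $\fg$ by derivations sends the matrix unit $e'\mapsto e$ to $\sum_az_{e,a}\,\partial/\partial z_{e',a}$. The resulting homomorphism
\begin{equation}\label{eq:Howe}
U(\fg)\longrightarrow\cD^{\GL(U)}
\end{equation}
is surjective \cite{Ho}. Indeed, filter $\cD$ by total degree. The associated graded algebra is $\Sym(E\otimes U^\vee\oplus E^\vee\otimes U)$. By the first fundamental theorem, its invariants are generated by the contractions in $U$, which are the symbols of the operators above.

Through \eqref{eq:Howe}, the finite-dimensional space
\[
N_q:=\big(D_q\otimes\Lambda\otimes\Sch^\lambda U\big)^{\GL(U)}=\HH^{q(n-d)}\big(\GG;\textstyle\bigwedge^\bullet(W\otimes\sQ^\vee)\otimes\Sch^\lambda\sQ\big)
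\]
is a $\fg$-module, compatibly with its natural $G$-action.

\begin{lemma}\label{lem:strands}
On $\fH_m$, the complex $\sP^\lambda(\sE)$ has a filtration $0=\sF'_{-1}\to\sF'_0\to\dots\to\sF'_d=\sP^\lambda(\sE)$ with subquotients $N_q(\sigma)[-q(n-d)]$.
\end{lemma}

\begin{proof}
For a $\GL(U)\times\GL(V)$-equivariant $\sO(Y)$-module $D$, put
\[
\Phi(D)=(D\otimes\Lambda\otimes\Sch^\lambda U)^{\GL(U)}\otimes A .
\]
Grade it by the exterior degree, and give it the differential $\sum_{j,a}z_{\sigma(w_j),a}\,\partial/\partial z_{w_j,a}$. Then $\Phi$ is an exact functor to bounded complexes of $G$-equivariant $A$-modules, so it passes to bounded derived categories. The differential is the Koszul differential of the composite $W\to V\to U$. Since $\GL(U)$-invariants are exact, \eqref{eq:Koszul} gives $\sP^\lambda(\sE)\simeq\Phi(\RG(Y^\circ;\sO))$. The same differential is the action of $\sigma$ through \eqref{eq:Howe}, so $\Phi(D_q)=N_q(\sigma)$. We take $\sF'_q=\Phi(\tau^{\le q(n-d)}\RG(Y^\circ;\sO))$.
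\end{proof}

Cauchy's formula gives $\Lambda=\bigoplus_\mu\Sch^{\mu^t}W\otimes(\Sch^\mu U)^\vee$, summed over partitions with $\ell(\mu)\le d$ and $\mu_1\le m$. Hence, as a $G$-module,
\begin{equation}\label{eq:types}
N_q=\bigoplus_\mu\ \bigoplus_{\nu\text{ satisfying \eqref{eq:Bott}}}\Hom_{\GL(U)}\big(\Sch^\nu U,\Sch^\lambda U\otimes(\Sch^\mu U)^\vee\big)\otimes\Sch^{\mu^t}W\otimes\Sch^{\widehat\nu}V .
\end{equation}
In a nonzero summand, $\nu-\lambda$ is a weight of $(\Sch^\mu U)^\vee$. That is,
\begin{equation}\label{eq:omega}
\nu=\lambda-\omega\quad\text{for a weight $\omega$ of $\Sch^\mu U$},\qquad\text{and so}\quad0\le\omega_i\le\mu_1\le m .
\end{equation}

\begin{proposition}\label{prop:local}
If $q_-\le q\le q_+$, then $N_q\simeq L^{\alpha(q);\beta(q)}\otimes\Ber^{-q}$, and therefore
\[
N_q(\sigma)[-q(n-d)]\simeq L^{\alpha(q);\beta(q)}(\sigma)\otimes(\det\sE)^{-q}\,[q(d-r)].
\]
For all other $q$, we have $N_q=0$.
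\end{proposition}

\begin{proof}
\emph{Vanishing.} Suppose that $N_q\ne0$. For a nonzero summand of \eqref{eq:types}, conditions \eqref{eq:Bott} and \eqref{eq:omega} give $\lambda_p\ge\nu_p\ge-q$ and $\lambda_{p+1}\le\nu_{p+1}+m\le p-r$. This is \eqref{eq:adm}, which we assume from now on.

\emph{Simplicity.} We may extend scalars to $\CC$. By Lemma \ref{lem:simpleD}, $D_q\otimes\Lambda$ is a simple $\cD$-module. It has countable dimension, so its endomorphisms are scalars. Regard elements of $N_q$ as $\GL(U)$-maps $(\Sch^\lambda U)^\vee\to D_q\otimes\Lambda$. Let $f,f'\in N_q$ with $f\ne0$. Then $f$ is injective, and Jacobson's density theorem provides $\delta\in\cD$ with $\delta\circ f=f'$. The map $\delta\mapsto\delta\circ f$ is $\GL(U)$-equivariant, so we may replace $\delta$ by its invariant component. By \eqref{eq:Howe}, we get $f'\in U(\fg)f$. Hence $N_q$ is simple or zero.

\emph{Highest weight.} Let $h=\mathrm{diag}(1^p,0^{n-d},(-1)^q)\in\mathfrak{gl}(V)\subseteq\fg$. By \eqref{eq:hat}, the largest eigenvalue of $h$ on the summand $(\mu,\nu)$ of \eqref{eq:types} is
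\[
\Big(\sum_{i\le p}\lambda_i-\sum_{i>p}\lambda_i-q(n-d)\Big)+\Big(\sum_{i>p}\omega_i-\sum_{i\le p}\omega_i\Big).
\]
The second bracket is at most $qm$, with equality only for $\omega=(0^p,m^q)$. In that case $\mu$ is a partition of $qm$ which dominates $(m^q)$ and has $\mu_1\le m$, so $\mu=(m^q)$.

Conversely, take $\mu=(m^q)$ and $\nu=\lambda-(0^p,m^q)$. Then $\nu$ is the highest weight of $\Sch^\lambda U\otimes(\Sch^\mu U)^\vee$, so it occurs exactly once. It satisfies \eqref{eq:Bott} because of \eqref{eq:adm}. Therefore $N_q\ne0$, and the top eigenspace of $h$ lies in the single irreducible summand
\[
(\det W)^q\otimes\Sch^{\widehat\nu}V,\qquad\widehat\nu=[\alpha(q);\beta(q)]-(q^n).
\]

Let $u$ be the $G$-highest weight vector of this summand. It lies in the top eigenspace, and the even root vectors of $\fb_p$ kill it. An odd root vector of $\fb_p$ does not lower the eigenvalue of $h$, and it changes the $W$-degree. The top eigenspace lies in $W$-degree $qm$, so the odd root vectors kill $u$ as well. Thus $N_q\otimes\Ber^q$ is simple of $\fb_p$-highest weight $[\alpha(q);\beta(q)]$.

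The displayed equivalence now follows from \eqref{eq:Ber}, since $qm-q(n-d)=q(d-r)$.
\end{proof}

The next lemma will determine the extensions between the strands.

\begin{lemma}\label{lem:orth}
If $q>q_-$, then $\Ext^*_{\fH_m}(N_q(\sigma),\sP^\lambda(\sE))=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Springer} and Cauchy's formula, only representations $\Sch^\kappa W$ with $\ell(\kappa)\le n-d$ occur in the homology of $\sP^\lambda(\sE)$. On the other hand, $q>q_-$ means that $\lambda_{p+1}\ge1-q$. For each nonzero summand of \eqref{eq:types}, we then have
\[
\ell(\mu^t)=\mu_1\ge\lambda_{p+1}-\nu_{p+1}\ge(1-q)+(n-p)=n-d+1.
\]
So $\Hom_G(N_q,\pi_i\sP^\lambda(\sE))=0$ for all $i$. This gives the vanishing for each term of the bounded complex $N_q(\sigma)$, and hence for the complex.
\end{proof}

\section{Borel--Weil--Bott Theorem: All Weights and All Ranks}

This section identifies the filtration of \S\ref{sec:det} by means of \S\ref{sec:local}. All prestacks are defined over $\QQ$.

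\subsection{The Main Theorem}

\begin{theorem}[Borel--Weil--Bott Theorem for All Weights and All Ranks]\label{thm:main}
Let $\sE$ be a two-term complex of rank $r\in\ZZ$ on $X$, and let $d\ge1$ and $\lambda\in\ZZ^d$.
\begin{enumerate}
\item If $\lambda+\rho$ has two equal entries, then $\sP^\lambda(\sE)\simeq0$. Otherwise $\sP^\lambda(\sE)\simeq\sP^{w\cdot\lambda}(\sE)[-\ell(w)]$, where $w\cdot\lambda$ is dominant.
\item Let $\lambda$ be dominant. The functors $\dS^{[\alpha(q);\beta(q)]}$ exist for $q_-\le q\le q_+$. There is a canonical filtration $0=\sF_{-1}\to\dots\to\sF_d=\sP^\lambda(\sE)$, compatible with base change, with subquotients
\[
\gr_q\simeq\begin{cases}\dS^{[\alpha(q);\beta(q)]}(\sE)\otimes(\det\sE)^{-q}\,[q(d-r)]&\text{if }q_-\le q\le q_+,\\0&\text{otherwise.}\end{cases}
\]
\item Let $\lambda$ be dominant and let $\sE$ be the universal complex on $\fM$. For $q_-<q\le q_+$, the space $\Ext^1_\fM(\gr_q,\sF_{q-1})$ is one-dimensional and is spanned by the class of $\sF_q$. If $q_-\le q_+$, then $\End_\fM(\sP^\lambda(\sE))=\QQ$.
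\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \ref{F:flag}, $\Flag(\sE;\underline d)\to\Grass(\sE;d)$ is the complete flag bundle of $\sQ$. It is a base change of the universal flag bundle over $B\GL_d$. Apply the classical theorem of Bott \cite[II.5.5]{Jan} to it, and push forward to $X$.

(2) By base change we may assume $X=\fM$. Write $\sP=\sP^\lambda(\sE)$ and take the filtration of Proposition \ref{prop:filtration}. We compare its pullback to $\fH_m$ with the filtration $\sF'_\bullet$ of Lemma \ref{lem:strands}.

For an integer $b\ge0$, say that a complex on $\fH_m$ has \emph{level $q$} if it is a finite iterated extension of complexes $K[-s]$, with $K$ linear and $|s-qm|\le b$. Each $\gr_q\otimes(\det\sE)^q$ is a finite iterated extension of shifts of generators of $\cT(\sE)$. By \eqref{eq:Ber}, we can choose $b$, independent of $m$, so that $\gr_q|_m$ has level $q$ for all $q$ and $m$. We also take $b\ge d\,|d-r|$. Since $q(n-d)=qm+q(r-d)$, the $q$th subquotient of $\sF'_\bullet$ then has level $q$ too.

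Let $m>2b$ and $n>d$. By Lemma \ref{lem:linear}, $\Ext^{\le0}$ from a complex of level $q$ to a complex of level $q'>q$ vanishes. Hence, for $q\le q'$, the map $\sF_q|_m\to\sP|_m$ factors uniquely through $\sF'_{q'}$, and $\sF'_q\to\sP|_m$ factors uniquely through $\sF_{q'}|_m$. By uniqueness, the factorizations for $q=q'$ are mutually inverse and commute with the transition maps. Therefore
\begin{equation}\label{eq:compare}
\gr_q|_m\simeq N_q(\sigma)[-q(n-d)]\qquad\text{for all }m\gg0.
\end{equation}

Now apply Proposition \ref{prop:local}. If $q\notin[q_-,q_+]$, then $\gr_q$ vanishes on charts that cover $\fM$, so it is zero. Otherwise the bounded complex $\gr_q\otimes(\det\sE)^q[-q(d-r)]$ satisfies Definition \ref{def:rational} for the pair $(\alpha(q),\beta(q))$.

(3) Let $q_-<q\le q_+$. By \eqref{eq:compare}, Lemma \ref{lem:orth} and Proposition \ref{prop:stable}, we have $\Ext^*_\fM(\gr_q,\sP)=0$. By Proposition \ref{prop:filtration}, we have $\Ext^*_\fM(\gr_q,\sP/\sF_q)=0$. Hence $\Ext^*_\fM(\gr_q,\sF_q)=0$, and the connecting map
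\[
\End_\fM(\gr_q)\longrightarrow\Ext^1_\fM(\gr_q,\sF_{q-1})
\]
is an isomorphism. It sends the identity to the class of $\sF_q$, and its source is $\QQ$ by \eqref{eq:End}. The vanishing of $\Ext^*_\fM(\gr_q,\sP)$ for $q>q_-$ also gives $\End(\sP)\simeq\Hom(\gr_{q_-},\sP)$. By Proposition \ref{prop:filtration}, this space is $\End(\gr_{q_-})=\QQ$.
\end{proof}

\begin{example}[Lascoux's Resolution]\label{ex:Lascoux}
Let $\lambda=0$ and $d>r$. In the universal case, $\sP^0(\sE)$ is the structure sheaf of the locus where $\pi_0\sE$ has rank $\ge d$ \cite[\S6.1]{Wey}. The subquotients are
\[
\dS^{[(q^{d-q});\,((d-r-q)^q)]}(\sE)\otimes(\det\sE)^{-q}\,[q(d-r)],\qquad0\le q\le\min\{d,d-r\}.
\]
For $d=r+1$ they are $\sO$ and $\bigwedge^r\sE\otimes(\det\sE)^{-1}[1]$, and we recover the Eagon--Northcott complex. For $r=0$ and $d=2$ they are $\sO$, $\dS^{[(1);(1)]}(\sE)\otimes(\det\sE)^{-1}[2]$ and $(\det\sE)^{-2}[4]$, and we recover the Gulliksen--Neg\aa rd complex.
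\end{example}

\subsection{Derived Complete Flag Schemes and Derived Grassmannians}
When $d\le r$, the rational Schur functors that occur have a simpler description.

\begin{proposition}[Traceless Summands]\label{prop:summand}
Let $p=\ell(\alpha)$ and $q=\ell(\beta)$ be positive, with $p+q\le r$, and let $\pi\colon\Grass(\sE;p)\to X$. Then
\begin{equation}\label{eq:Sam}
\dS^{[\alpha;\beta]}(\sE)\simeq\pi_*\big(\Sch^\alpha\sQ\otimes\dS^\beta(\sR)^\vee\big),
\end{equation}
and this complex is a direct summand of $\dS^\alpha(\sE)\otimes\dS^\beta(\sE)^\vee$. If $\sE$ is a vector bundle, it is the bundle associated with the irreducible $\GL_r$-module of highest weight $[\alpha;\beta]$.
\end{proposition}

\begin{proof}
We may assume $X=\fM$. Let $d=p+q$ and
\[
\lambda=(\alpha_1-q,\dots,\alpha_p-q,\ p-r-\beta_q,\dots,p-r-\beta_1).
\]
This weight is dominant, with $q_-=q_+=q$. So $\sP^\lambda(\sE)\simeq\dS^{[\alpha;\beta]}(\sE)\otimes(\det\sE)^{-q}[q(d-r)]$. Comparison with Bott's theorem \eqref{eq:hat} for $n=r$ proves the last assertion.

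Next, push $\sL(\lambda)$ forward to $\Grass(\sE;p)$. By \ref{F:flag}, Theorem \ref{thm:main} for $\sR$, and \eqref{eq:dual}, the result is
\[
\Sch^\alpha\sQ\otimes(\det\sQ)^{-q}\otimes\dS^\beta(\sR)^\vee\otimes(\det\sR)^{-q}\,[q(d-r)].
\]
Since $\det\sQ\otimes\det\sR\simeq\pi^*\det\sE$, this proves \eqref{eq:Sam}.

The maps $\sR\to\pi^*\sE\to\sQ$ now induce $\phi\colon\dS^\alpha(\sE)\otimes\dS^\beta(\sE)^\vee\to\dS^{[\alpha;\beta]}(\sE)$. Exchanging $\alpha$ and $\beta$ and dualizing gives a map $\psi$ in the opposite direction. On the open substack $B\GL_r\subseteq\fM$, the map $\phi$ is adjoint to a nonzero surjection of vector bundles, so it is nonzero; likewise $\psi$ is nonzero. The irreducible module of highest weight $[\alpha;\beta]$ occurs once in the tensor product, so $\phi\psi\ne0$. By \eqref{eq:End}, $\phi\psi$ is invertible.
\end{proof}

For $\sE$ of rank $r\ge1$ and a dominant $\lambda\in\ZZ^r$, take $d=r$. Then $q_-=q_+=:q$, and we put
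\[
\Sigma^\lambda(\sE)=\dS^{[\alpha(q);\beta(q)]}(\sE)\otimes(\det\sE)^{-q}.
\]
This is $\dS^\lambda(\sE)$ if $\lambda$ is a partition, and $\Sch^\lambda\sE$ if $\sE$ is a vector bundle. With this notation the theorem takes its classical form.

\begin{corollary}\label{cor:complete}
Let $\sE$ be two-term of rank $r\ge1$ and let $\lambda\in\ZZ^r$. If $\lambda+\rho$ has two equal entries, then $\sP^\lambda(\sE)\simeq0$. Otherwise $\sP^\lambda(\sE)\simeq\Sigma^{w\cdot\lambda}(\sE)[-\ell(w)]$, where $w\cdot\lambda$ is dominant. If $\lambda=(\lambda',\lambda'')$ with $\lambda'\in\ZZ^p$ and $\lambda''\in\ZZ^{r-p}$ dominant and $0<p<r$, then the same formula computes the pushforward of $\Sch^{\lambda'}\sQ\otimes\Sigma^{\lambda''}(\sR)$ from $\Grass(\sE;p)$.
\end{corollary}

\begin{proof}
The first part is Theorem \ref{thm:main} for $d=r$. Apply it to $\sR$ and use \ref{F:flag}. This shows that $\sL(\lambda)$ pushes forward to $\Sch^{\lambda'}\sQ\otimes\Sigma^{\lambda''}(\sR)$ on $\Grass(\sE;p)$, which gives the second part.
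\end{proof}

\section{Borel--Weil Theorem in Arbitrary Characteristic}

This section proves Theorem B and examines the hypotheses of both theorems. Prestacks are now defined over $\ZZ$.

\subsection{All Ranks and All Tor-Amplitudes}
For a dominant $\lambda\in\ZZ^d$, put
\[
\sC^\lambda(\sE)=\begin{cases}\cofib\big(c\colon\dS^\lambda(\sE)\to\sP^\lambda(\sE)\big)&\text{if }\lambda_d\ge0,\\ \sP^\lambda(\sE)&\text{if }\lambda_d<0.\end{cases}
\]
Its formation commutes with base change.

\begin{theorem}[Borel--Weil Theorem for Connective Complexes]\label{thm:BW}
Let $\sE$ be a connective complex locally of finite type on a prestack $X$, and let $\lambda=(\lambda_1,\dots,\lambda_d)$ be a partition.
\begin{enumerate}
\item The complex $\sC^\lambda(\sE)$ is $(\lambda_d+1)$-connective.
\item If $\sE$ is two-term of rank $r\ge d-\lambda_d$, then $\sC^\lambda(\sE)\simeq0$.
\end{enumerate}
\end{theorem}

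The proof uses two lemmas. For a complex $\sG$ on $X\times B\GG_m$, let $\sG_{(i)}$ be its component of weight $i$. It is a direct summand of the underlying complex on $X$.

\begin{lemma}[Raising the Rank]\label{lem:raise}
Let $\sE$ be two-term and let $\lambda$ be a partition. Let $\sN$ be the line bundle of weight one on $X\times B\GG_m$, and put $\sE'=\sE\oplus\sN$. Then $\sC^\lambda(\sE)$ is a finite iterated extension of $\sC^\lambda(\sE')_{(0)}$ and of complexes $\sC^\nu(\sE')_{(-i)}[i]$, where $1\le i\le d$ and $\nu$ is dominant with $\nu_d\ge\lambda_d-1$.
\end{lemma}

\begin{proof}
The projection $\sE'\to\sE$ induces a closed immersion $\iota\colon\Grass(\sE;d)\to\Grass(\sE';d)$ over $X\times B\GG_m$. It also induces maps $\dS^\lambda(\sE')\to\dS^\lambda(\sE)$ and $\sP^\lambda(\sE')\to\sP^\lambda(\sE)$, which commute with $c$ and whose targets have weight zero. By the direct-sum formula \cite[Theorem 3.19]{J22b}, for every partition $\nu$ the complex $\dS^\nu(\sE')$ has weights $\ge0$, and $\dS^\nu(\sE')_{(0)}\to\dS^\nu(\sE)$ is an equivalence. Hence
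\[
\cofib\big(\sC^\lambda(\sE')_{(0)}\to\sC^\lambda(\sE)\big)\simeq\cofib\big(\sP^\lambda(\sE')\to\sP^\lambda(\sE)\big)_{(0)} .
\]

By \ref{F:zero}, the cofiber of $\sO\to\iota_*\sO$ has a Koszul filtration with subquotients $\sN^{\otimes i}\otimes\bigwedge^i\sQ^\vee[i]$, for $1\le i\le d$. We have $\bigwedge^i\sQ^\vee\simeq\bigwedge^{d-i}\sQ\otimes(\det\sQ)^{-1}$. By the characteristic-free Littlewood--Richardson rule \cite[Corollary 3.24]{J22b}, the bundle $\bigwedge^i\sQ^\vee\otimes\Sch^\lambda\sQ$ is therefore filtered by bundles $\Sch^\nu\sQ$ with $\nu_d\ge\lambda_d-1$. So the right side above is filtered by complexes $\sP^\nu(\sE')_{(-i)}[i]$. Finally $\sP^\nu(\sE')_{(-i)}\simeq\sC^\nu(\sE')_{(-i)}$, because Schur functors of $\sE'$ have no negative weights.
\end{proof}

\begin{lemma}\label{lem:conn}
If $\sE$ is two-term and $\lambda$ is dominant with $\lambda_d\ge-1$, then $\sP^\lambda(\sE)$ and $\sC^\lambda(\sE)$ are connective.
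\end{lemma}

\begin{proof}
Derived Schur functors are connective, so it suffices to treat $\sP^\lambda(\sE)$. The assertion is local and stable under base change. We may thus take the tautological complex on $H_m$ over $\ZZ$, with $n>d$. By \eqref{eq:Springer} and the Cauchy filtration \cite[Theorem 2.3.2]{Wey}, it suffices to show that $\Sch^\lambda\sQ\otimes\Sch^\kappa(\sR_\GG^\vee)$ has no higher cohomology for any partition $\kappa=(\kappa_1,\dots,\kappa_{n-d})$.

This cohomology is that of the line bundle of weight $(\lambda_1,\dots,\lambda_d,-\kappa_{n-d},\dots,-\kappa_1)$ on the complete flag scheme of $V$. If the weight is dominant, Kempf's vanishing theorem applies \cite[II.4.5 and II.8.8]{Jan}. Otherwise $\lambda_d=-1$ and $\kappa_{n-d}=0$. The line bundle then has degree $-1$ on the fibers of a $\PP^1$-bundle, so all its cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BW}]
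We prove (2) by descending induction on $r$, for all $X$ and $\lambda$ at once. For $r\ge d$ it is \ref{F:BW}. Let $r<d$, so that $\lambda_d\ge d-r\ge1$. In Lemma \ref{lem:raise}, the complex $\sE'$ has rank $r+1$, and $\lambda$ and all the $\nu$ are partitions with last entry at least $d-(r+1)$. So all the pieces vanish by induction.

Next we prove (1) for two-term complexes. For $k\ge-1$, consider the statement
\begin{itemize}
\item[$(*_k)$] for every two-term $\sE$ and every dominant $\lambda$ with $\lambda_d\ge k$, the complex $\sC^\lambda(\sE)$ is $(k+1)$-connective.
\end{itemize}
Lemma \ref{lem:conn} is $(*_{-1})$. Let $k\ge0$ and assume $(*_{k-1})$. We prove $(*_k)$ by descending induction on the rank, starting from \ref{F:BW}. In Lemma \ref{lem:raise}, the piece $\sC^\lambda(\sE')_{(0)}$ is $(k+1)$-connective because $\sE'$ has larger rank. The other pieces are $(k+i)$-connective by $(*_{k-1})$, and $i\ge1$. This proves $(*_k)$.

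Finally, let $\sE$ be arbitrary. We may assume $X=\Spec B$ and $\sE=\cofib(N\to B^n)$ with $N$ connective. By \ref{F:zero}, the structure sheaf of $\Grass(\sE;d)$, viewed on $\Grass(B^n;d)$, is $\sO\otimes_{\Sym(N\otimes\sQ^\vee)}\sO$. This expression preserves sifted colimits in the variable $(N\to B^n)$. So do pushforward to $X$ and the functor $\dS^\lambda$, and hence so does $\sC^\lambda(\sE)$. Connectivity is preserved by colimits. The class of those $N$ for which (1) holds for every map $N\to B^n$ is therefore closed under sifted colimits. By the two-term case it contains the finite free modules, so it contains all connective $B$-modules.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $\lambda=(\lambda_1,\dots,\lambda_d)$ be a partition and let $r<d-\lambda_d$. Choose $n>d$, put $m=n-r$, and let $\sE=V\oplus W[1]$ on $\Spec\QQ$. Then $\pi_{\lambda_d+1}\sC^\lambda(\sE)\ne0$.
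\end{proposition}

\begin{proof}
Specializing \eqref{eq:Koszul} at $\sigma=0$ gives
\[
\sP^\lambda(\sE)\simeq\bigoplus_j\RG\big(\GG;\textstyle\bigwedge^j(W\otimes\sQ^\vee)\otimes\Sch^\lambda\sQ\big)[j].
\]
Take $j=\lambda_d+n-d+1$. The hypothesis on $r$ says that $j\le m$. The $j$th bundle therefore has the nonzero summand $\bigwedge^jW\otimes\Sch^\nu\sQ$, where $\nu=(\lambda_1,\dots,\lambda_{d-1},d-1-n)$. This weight satisfies \eqref{eq:Bott} with $q=1$. We obtain a nonzero class in $\pi_{\lambda_d+1}\sP^\lambda(\sE)$ of $W$-degree $j>\lambda_d+1$. It is not in the image of the equivariant map $c$, because $\pi_i\dS^\lambda(\sE)$ has $W$-degree $i$.
\end{proof}

The last two examples show that neither remaining hypothesis of Theorem \ref{thm:main} can be dropped.

\begin{example}[Characteristic]\label{ex:char}
This is a classical failure of Bott's theorem. Let $\sE=\ZZ^3$ on $\Spec\ZZ$, and let $d=2$ and $\lambda=(-2,-4)$. Then $q_-=2$ and $q_+=1$, so the formula of Theorem \ref{thm:main} would give zero. Here $\Grass(\sE;2)=\PP^2_\ZZ$ and $\Sch^\lambda\sQ\simeq\Sym^2\Omega^1$. Consider the sequence
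\[
0\to\Omega^2\to\Omega^1\otimes\Omega^1\to\Sym^2\Omega^1\to0 .
\]
By the Euler sequence, each of the first two terms has cohomology $\ZZ[-2]$. The wedge product $\Omega^1\otimes\Omega^1\to\Omega^2$ is surjective, hence bijective on $\HH^2$, and its composite with the first map is multiplication by $2$. Thus $\sP^\lambda(\sE)\simeq(\ZZ/2)[-2]$, which stays nonzero after base change to $\mathbb F_2$.
\end{example}

\begin{example}[Tor-Amplitude]\label{ex:amp}
On $\Spec\QQ$, let $\sE=U\oplus N$, where $U=\QQ^d$ and $N=\QQ^a[1]\oplus\QQ^b[2]$ with $b\ge1$. This complex has Tor-amplitude in $[0,2]$, and its rank $d-a+b$ can be any integer. By \ref{F:zero}, $\Grass(\sE;d)=\Spec\Sym(N\otimes U^\vee)$. So for every dominant $\lambda$, the complex $\sP^\lambda(\sE)\simeq\Sym(N\otimes U^\vee)\otimes\Sch^\lambda U$ is unbounded. It has no finite filtration by perfect complexes.
\end{example}

\end{document}
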